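\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent P r o o f. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{On the nonstationary Stokes system in a cone: asymptotics of arbitrary order at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The subject of the paper is the behavior at infinity of solutions of the nonstationary Stokes system with Dirichlet conditions in a three-dimensional cone with Lipschitz cross-section. A finite asymptotic representation with a remainder estimate in a weighted Sobolev space is obtained for all weight exponents $\gamma>1/2$ outside a discrete set. For the exponents in this set, no such representation exists.
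\end{abstract}

\section*{Introduction}

Let $\Omega$ be a domain on the unit sphere $S^2$, and let $K=\{x\in\mathbb R^3:\ \omega=x/|x|\in\Omega\}$. We study the behavior for large $r=|x|$ of the solutions $U=(u,p)$ of the problem
\begin{align}
&\partial_tu-\Delta u+\nabla p=f,\quad -\nabla\cdot u=g\ \mbox{ in }K\times(0,\infty),\label{st1}\\
&u=0\ \mbox{ on }\partial K\times(0,\infty),\quad u|_{t=0}=0,\label{st2}
\end{align}
with data $F=(f,g)$. Expansions of any order in a cone are classical for elliptic problems \cite{kon,mp} and, near the vertex, are also known for parabolic problems \cite{koz}. These theories do not cover (\ref{st1}). Kozlov and Rossmann \cite{kr16} proved the solvability of (\ref{st1}), (\ref{st2}) using the spaces $V_\beta^l$ with the norm
\[
\|u\|_{V_\beta^l}=\Big(\int_K\sum_{|\alpha|\le l}r^{2(\beta-l+|\alpha|)}|\partial_x^\alpha u|^2\,dx\Big)^{1/2},
\]
and they found the first terms of the asymptotics at infinity in \cite{kr18}. Two sequences, both counted with multiplicity, enter their results. The numbers $0=\mu_1<\mu_2\le\cdots$ are such that $\mu_j(\mu_j+1)$ are the Neumann eigenvalues of the Beltrami operator $-\Delta_\omega$ on $\Omega$. The numbers $0<\sigma_1\le\sigma_2\le\cdots$ are the positive real parts of the eigenvalues of the pencil $\mathcal L(\lambda)$ of the stationary Stokes system. Here $\sigma_1\le1$; this number is denoted by $\lambda_1$ in \cite{kr18}.

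Suppose that $\partial\Omega\in C^{2,\vartheta}$ and that the data belong to the spaces with the exponents $\beta$ and $\gamma$, where $\hf-\sigma_1<\beta<\hf<\gamma$ and $\gamma\ne\mu_j+\hf$. By \cite[Theorem 3.4]{kr18}, the solution consists of one term for each $\mu_j<\gamma-\hf$ and a remainder which is bounded by the data in the norms with the exponent $\gamma$, provided that
\begin{equation}\label{old}
\gamma<\tfrac32,\qquad\mbox{or}\qquad \gamma<\min(\sigma_1,\mu_2)+\tfrac32\ \mbox{ and }\int_Kg\,dx=0.
\end{equation}
Thus $\gamma$ stays below $\frac52$. The kernels of these terms are estimated there for $\mu_j\neq1$. For a fixed Laplace parameter, a longer expansion is given in \cite[Lemma 2.5]{kr18}. It involves higher derivatives of the distance to $\partial K$, its coefficients are not determined, and its remainder estimate contains the solution on the right-hand side. Subsequent papers concern the vertex \cite{krv}, solvability in $L_p$ \cite{krp} and plane domains \cite{r1,r2}. To our knowledge, the range (\ref{old}) has not been enlarged.

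We remove the restriction (\ref{old}) and assume only that $\partial\Omega$ is Lipschitz. For every $\gamma>\hf$ such that
\begin{equation}\label{reg}
\gamma\ne\mu_j+\hf\ \mbox{ for all }j,\qquad\gamma\ne\sigma_m+\tfrac32\ \mbox{ for all }m,
\end{equation}
we prove the decomposition
\begin{equation}\label{dec}
U=\sum_{\mu_j<\gamma-1/2}S^{(j)}+\sum_{\sigma_m<\gamma-3/2}T^{(m)}+W,
\end{equation}
where $W$ is bounded by the data in the norms with the exponent $\gamma$ (Theorem \ref{main}). The norms in $t$ may be taken in any $L_q$, $1<q<\infty$. If $\partial\Omega\in C^{2,\vartheta}$, we obtain the norms and kernel estimates of \cite{kr18} for all $j$, including $\mu_j=1$.

The second sum in (\ref{dec}) is new. It is empty in the range (\ref{old}), and it can be omitted on finite time intervals. Its terms are built from solutions with a multipole singularity at the vertex and account for the zone $1\ll r\ll\sqrt t$. Theorem \ref{sharp} shows that every finite decomposition with the same remainder estimate must contain these multipoles and that (\ref{reg}) is necessary. It also gives the least possible number of terms.

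Section 1 treats the Laplace transformed problem in spaces with independent weights at the vertex and at infinity. The variational setting and the reduction to a Neumann problem for the pressure are taken from \cite{kr16}. We replace the boundary layers of \cite{kr18} by a cut-off, which needs no smoothness of $\partial\Omega$. In Section 2, we construct biorthogonal systems of exact solutions and derive the expansion. Coefficients are expressed by dual solutions, as in \cite{mp,kr18}. Section 3 contains the results for (\ref{st1}), (\ref{st2}).

\section{The parameter-depending problem in spaces with two weights}

We consider the problem
\begin{equation}\label{par}
A(s)U:=(su-\Delta u+\nabla p,\,-\nabla\cdot u)=F\ \mbox{ in }K,\quad u=0\ \mbox{ on }\partial K\setminus\{0\},
\end{equation}
for $s\in\Sigma=\mathbb C\setminus(-\infty,0]$. The boundary $\partial\Omega$ is nonempty and Lipschitz. By the {\em smooth case} we mean that $\partial\Omega\in C^{2,\vartheta}$, $0<\vartheta<1$. All constants in Sections 1 and 2 are locally uniform in $s\in\Sigma$.

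\subsection{Function spaces}

We put $K_R=\{x\in K:R/2<r<2R\}$ and $\nu(x)=\operatorname{dist}(x,\partial K)$. We fix a smooth nondecreasing function $\eta$ with $\eta(r)=0$ for $r\le1$ and $\eta(r)=1$ for $r\ge2$. Compact support always means compact support in $\overline K\setminus\{0\}$. Spaces are taken over $K$ unless another set is indicated. A circle marks zero boundary values, and $V_a^{-1}=(\mathring V_{-a}^1)^*$.

Let $\mathcal P=L_2+V_0^1$, so that $\mathcal P^*=L_2\cap(V_0^1)^*$. For real $a,b$, we define the Hilbert spaces
\[
\X_{a,b}=\{U=(u,p):\ r^a(1+r)^{b-a}U\in\mathring H^1\times\mathcal P\},\qquad\Y_{a,b}=(\X_{-a,-b})^*.
\]
The duality extends the bilinear form $\la F,U\ra=\int_K(f\cdot u+gp)\,dx$. Both norms are denoted by $\|\cdot\|_{a,b}$.

By Hardy's inequality $\|u/r\|_{L_2}\le2\|\nabla u\|_{L_2}$, functions $\zeta$ with bounded $|\zeta|+r|\nabla\zeta|$ are multipliers in these spaces. Hence the spaces grow if $a$ increases or $b$ decreases. Furthermore, $\|p/(1+r)\|_{L_2}\le c\|p\|_{\mathcal P}$. For functions supported in a fixed ball, the norm of $\X_{a,b}$ is therefore equivalent to that of $\mathring V_a^1\times V_a^0$.

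Let $\zeta_k=\eta(2^{1-k}r)-\eta(2^{-k}r)$. The maps $v\mapsto(\zeta_kv)$ and $(v_k)\mapsto\sum(\zeta_{k-1}+\zeta_k+\zeta_{k+1})v_k$ are bounded between each of $L_2$, $V_0^1$, $\mathring H^1$ and the corresponding space of square summable sequences. Consequently,
\begin{equation}\label{dy}
\|U\|_{a,b}^2\asymp\sum_{k\le0}2^{2ka}\|\zeta_kU\|_{0,0}^2+\sum_{k>0}2^{2kb}\|\zeta_kU\|_{0,0}^2
\end{equation}
in $\X_{a,b}$ and, by duality, in $\Y_{a,b}$. In particular, elements with compact support are dense. For $U=(u,p)$ and $V=(v,\varpi)$, the form
\[
\la AU,V\ra=\int_K(su\cdot v+\nabla u:\nabla v-p\,\nabla\cdot v-\varpi\,\nabla\cdot u)\,dx
\]
is local and bounded on $\X_{0,0}$. By (\ref{dy}), it defines bounded operators $A_{a,b}:\X_{a,b}\to\Y_{a,b}$, and
\begin{equation}\label{green}
\la AU,V\ra=\la AV,U\ra\quad\mbox{for }U\in\X_{a,b},\ V\in\X_{-a,-b}.
\end{equation}

The final results will be stated in the spaces
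\[
X_\gamma=(\mathring V_{\gamma-1}^1\cap V_\gamma^0)\times V_{\gamma-1}^0,\qquad
Y_\gamma=V_\gamma^0\times\big(V_\gamma^1\cap(V_{-\gamma}^1)^*\big)
\]
and $X_\gamma^2=X_\gamma\cap(V_\gamma^2\times V_\gamma^1)$. The last two are the spaces of \cite{kr18}. Hardy's inequality and the imbedding $V_0^1\cap(V_0^1)^*\subset L_2$ give
\begin{equation}\label{emb}
Y_\gamma\subset\Y_{\gamma-1,\gamma},\qquad\X_{\gamma-1,\gamma}\subset X_\gamma\subset\X_{\gamma-1,\gamma-1}.
\end{equation}
For $\zeta=\zeta(r)$, we have $[A,\zeta]U=(-2\nabla\zeta\cdot\nabla u-u\Delta\zeta+p\nabla\zeta,\,-u\cdot\nabla\zeta)$. Since $V_{\gamma+1}^0\subset(V_{-\gamma}^1)^*$, this implies
\begin{equation}\label{com}
\|[A,\zeta]U\|_{Y_\gamma}\le c\,\sup(r|\zeta'|+r^2|\zeta''|)\,\|U\|_{X_\gamma},
\end{equation}
where the last norm may be taken over the support of $\zeta'$.

\subsection{Variational solutions}

For smooth $\partial\Omega$ and $\re s\ge0$, the next lemma is contained in \cite[Section 1]{kr16}.

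\begin{Le}\label{var}
The operator $A_{0,0}(s)$, $s\in\Sigma$, is an isomorphism, and $\|p\|_{\mathcal P}\le c\|\nabla p\|_{H^{-1}}$ for $p\in\mathcal P$. Furthermore, $A(0)$ is an isomorphism from $\mathring V_0^1\times L_2$ onto $V_0^{-1}\times L_2$.
\end{Le}

\pf The velocity part of the form is coercive after multiplication by a constant. By Brezzi's theorem \cite{br}, all assertions follow if the divergence maps $\mathring H^1$ onto $\mathcal P^*$ and $\mathring V_0^1$ onto $L_2$.

Let $g\in\mathcal P^*$. There is a vector field $w\in L_2$ with $\int g\varphi\,dx=-\int w\cdot\nabla\varphi\,dx$ for all $\varphi\in H^1$. We cover $K$, with bounded overlap, by domains $G_i\subset K$. One of them is the intersection of $K$ with a large ball about the vertex, and the others are cubes or uniformly Lipschitz cylinders of unit size. Let $\psi_i$ be a subordinate partition of unity with uniformly bounded gradients. The functions $g_i=\psi_ig+w\cdot\nabla\psi_i$ have mean value zero. Each $G_i$ is a finite union of domains star-shaped with respect to balls. Hence Bogovski\u\i's theorem \cite[Section III.3]{ga} yields $v_i\in\mathring H^1(G_i)$ with $\nabla\cdot v_i=g_i$ and $\|v_i\|_{H^1}\le c\|g_i\|_{L_2}$. Then $v=\sum v_i\in\mathring H^1$ and $\nabla\cdot v=g$.

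If $g\in L_2$ has bounded support and mean value zero, the same theorem in $K\cap\{r<R\}$ gives a solution with $\|\nabla v\|_{L_2}\le c\|g\|_{L_2}$, where $c$ is independent of $R$ by scaling. Such $g$ are dense in $L_2$. \epf

\begin{Le}\label{cac}
If $U\in\X_{a,b-1}$, $AU\in\Y_{a,b}$ and $\eta p\in V_{b-1}^0$, then $U\in\X_{a,b}$ and
\[
\|U\|_{a,b}\le c\,\big(\|AU\|_{a,b}+\|U\|_{a,b-1}+\|\eta p\|_{V_{b-1}^0}\big).
\]
\end{Le}

\pf Let $AU=(f,g)$, $k\ge2$, $R=2^k$, $\zeta=\zeta_k$, and
\[
N=\|\zeta AU\|_{0,0}+R^{-1}\big(\|u\|_{H^1(K_R)}+\|p\|_{L_2(K_R)}\big).
\]
Then $\|(s-\Delta)(\zeta u)+\nabla(\zeta p)\|_{H^{-1}}\le cN$, and Lemma \ref{var} implies $\|\zeta p\|_{\mathcal P}\le c(N+\|\zeta u\|_{H^1})$. Testing with $\zeta\bar u$ and using $\nabla\cdot(\zeta u)=-\zeta g+u\cdot\nabla\zeta$, we get
\[
\|\zeta u\|_{H^1}^2\le c\,\Big(N\|\zeta u\|_{H^1}+\|\zeta g\|_{\mathcal P^*}\|\zeta p\|_{\mathcal P}+\int_K|p|\,|\zeta u|\,|\nabla\zeta|\,dx\Big)\le cN\big(N+\|\zeta u\|_{H^1}\big).
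\]
Thus $\|\zeta U\|_{0,0}\le cN$, and it remains to apply (\ref{dy}). \epf

\subsection{Two model problems}

A {\em power solution} with exponent $\lambda$ is a solution of $A(0)Q=0$ which is a finite sum
\[
Q=\sum_k(\log r)^k\big(r^\lambda v_k(\omega),\,r^{\lambda-1}\varpi_k(\omega)\big),\quad v_k\in\mathring H^1(\Omega),\ \varpi_k\in L_2(\Omega).
\]
The pencil $\mathcal L(\lambda)$ arises when $A(0)$ is applied to $(r^\lambda v,r^{\lambda-1}\varpi)$. The algebraic multiplicity of its eigenvalue $\lambda$ is the dimension of the space of these solutions. Let $\lambda_m$ be the eigenvalues with positive real parts $\sigma_m$, repeated according to this multiplicity. The solution $(0,1)$ shows that $\sigma_1\le1$. We call the indices $a$ and $b$ {\em regular} if $|a|\ne\sigma_m+\hf$ for all $m$ and $|b|\ne\mu_j+\hf$ for all $j$, respectively.

The following facts are known (see \cite{kon} and \cite[Chapter 5]{kmr}). We recall the argument to show that it needs no smoothness.

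\begin{Le}\label{stat}
{\em 1)} Every vertical strip contains finitely many eigenvalues, counted with multiplicity. The multiplicities of $\lambda$ and $-1-\lambda$ coincide, and there are no eigenvalues with $-1\le\re\lambda\le0$.

{\em 2)} For regular $a$, the operator $A(0):\mathring V_a^1\times V_a^0\to V_a^{-1}\times V_a^0$ is an isomorphism. The solutions with the same data for regular $a'<a$ differ by a sum of power solutions with $-a-\hf<\re\lambda<-a'-\hf$.
\end{Le}

\pf We equip $\mathring H^1(\Omega)\times L_2(\Omega)$ with the norm $\|v\|_{H^1}+|\lambda|\|v\|+\|\varpi\|$, where $\|\cdot\|$ is the $L_2(\Omega)$-norm, and use the dual norm for the data. By Lemma \ref{var} and the Mellin transform, $\mathcal L(\lambda)^{-1}$ is uniformly bounded on the line $\re\lambda=-\hf$. A bounded change of $\re\lambda$ changes $\mathcal L(\lambda)$ by a compact operator of norm $O(|\lambda|^{-1})$. Hence $\mathcal L^{-1}$ is finitely meromorphic, and it is bounded for large $|\lambda|$ in every vertical strip. The transpose of $\mathcal L(\lambda)$ is $\mathcal L(-1-\lambda)$.

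Let $\mathcal L(\lambda)(v,\varpi)=0$, $\sigma=\re\lambda\in[-\hf,0]$ and $w=\omega\cdot v$. The divergence equation gives $\int_\Omega w\,d\omega=0$. Extending $w$ by zero to $S^2$, we get $\|\nabla_\omega w\|^2\ge2\|w\|^2$. The identity $\Delta(x\cdot u)=x\cdot\nabla p$ gives $\Delta_\omega w+(\lambda+1)(\lambda+2)w=(\lambda-1)\varpi$. Testing the first equation of the system with $\bar v$ and eliminating $\varpi$, we obtain
\[
\|\nabla_\omega v\|^2-\lambda(\lambda+1)\|v\|^2+(2\sigma+1)\Big(\frac{\|\nabla_\omega w\|^2-2\|w\|^2}{1-\lambda}+\Big(\lambda+4-\frac4{1-\lambda}\Big)\|w\|^2\Big)=0.
\]
All terms have nonnegative real part. Thus $v=0$ and $\varpi=0$. This proves 1), and 2) follows from Parseval's equality and the residue theorem. \epf

Let $\phi_j$ be real orthonormal Neumann eigenfunctions corresponding to $\mu_j$. We call $r^{\mu_j}\phi_j$ and $r^{-1-\mu_j}\phi_j$ the {\em Neumann harmonics}. Let $\HH_b$ be the space of all $\varphi\in V_b^1$ with $\Delta\varphi\in V_{b+1}^0$ which satisfy the homogeneous Neumann condition in the weak sense. It carries the graph norm and is preserved by radial cut-off functions.

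Expansion in the $\phi_j$ reduces $\Delta\varphi=\psi$ to the equations $(r^2\varphi_j')'-\mu_j(\mu_j+1)\varphi_j=r^2\psi_j$. It follows that $\Delta:\HH_b\to V_{b+1}^0$ is an isomorphism for regular $b$. If $\psi\in L_2$ has compact support and $b<b'$ are regular, then the solutions $\varphi\in\HH_{-b}$ and $\varphi^*\in\HH_{-b'}$ satisfy
\begin{equation}\label{neu}
\varphi-\varphi^*=\sum\frac{r^{-1-\kappa}\phi_j}{2\kappa+1}\int_K\psi\,r^\kappa\phi_j\,dx.
\end{equation}
The sum extends over the Neumann harmonics $r^\kappa\phi_j$ with
\begin{equation}\label{kap}
-b'-\hf<\kappa<-b-\hf.
\end{equation}

\subsection{Leading terms at infinity and at the vertex}

Let $\chi(x)=\eta(\nu(x))$. For $\varphi\in\HH_b$ vanishing in $r<1$, we set
\[
\Pi\varphi=(-s^{-1}\chi\nabla\varphi,\,\varphi),\qquad E\varphi=A\Pi\varphi-(0,\,s^{-1}\Delta\varphi).
\]

\begin{Le}\label{quasi}
There exists $\varepsilon\in(0,\frac13]$, depending only on $K$, such that
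$\|\Pi\varphi\|_{a,b}+\|E\varphi\|_{a,b+\varepsilon}\le c\,\|\varphi\|_{\HH_b}$ for all $a,b$.
\end{Le}

\pf By (\ref{dy}), it suffices to show that $\|\Pi\varphi\|_{0,0}\le c$ and $\|E\varphi\|_{0,0}\le cR^{-\varepsilon}$ if $\varphi$ is supported in $\overline{K_R}$, $R\ge1$, and $\|\varphi\|_{\HH_0}=1$. In a bounded Lipschitz domain, solutions of the Neumann problem with $L_2$ right-hand side belong to $W^{1,q_0}$ for some $q_0\in(2,6]$ (Meyers' estimate, see \cite{gr}). After scaling, this gives $\|\nabla\varphi\|_{L_{q_0}}\le cR^{-3\varepsilon}$, where $\varepsilon=\hf-1/q_0$. Since $\int_{K_R}(1+\nu)^{-1/\varepsilon}dx\le cR^2$, H\"older's inequality yields
\[
\|(1+\nu)^{-1}\nabla\varphi\|_{L_2}\le cR^{-\varepsilon}.
\]
Moreover, $\|\Delta\varphi\|_{L_2}\le cR^{-1}$. Interior estimates on Whitney cubes now show that $\|\nabla^2\varphi\|_{L_2(\{\nu>1\})}\le cR^{-\varepsilon}$. Thus, for $w=(1-\chi)\nabla\varphi$, the $L_2$-norms of $w$, $\nabla\cdot w$ and $\nabla(\chi\nabla\varphi)$ do not exceed $cR^{-\varepsilon}$. By the Neumann condition, $\|\nabla\cdot w\|_{(V_0^1)^*}\le\|w\|_{L_2}$. Since
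\[
E\varphi=\big(w+s^{-1}\Delta(\chi\nabla\varphi),\,-s^{-1}\nabla\cdot w\big),
\]
the lemma follows. \epf

\begin{Le}\label{step}
Let $U\in\X_{a,b}$.

{\em 1)} Suppose that $b,b'$ are regular, $b<b'\le b+\varepsilon$, and $AU\in\Y_{a,b'}$. Then $U=\Pi(\eta h)+W$, where $W\in\X_{a,b'}$ and $h$ is a linear combination of the Neumann harmonics satisfying {\em(\ref{kap})}.

{\em 2)} Suppose that $a,a'$ are regular, $a-1\le a'<a$, and $AU\in\Y_{a',b}$. Then $U=(1-\eta)Q+W$, where $W\in\X_{a',b}$ and $Q$ is a sum of power solutions with $-a-\hf<\re\lambda<-a'-\hf$.

In both cases, $W$ and the coefficients of $h$ or $Q$ are bounded by the indicated norms of $U$ and $AU$. Conversely, every such $\Pi(\eta h)$ or $(1-\eta)Q$ satisfies the assumptions on $U$, and it lies in the space of $W$ only if it is zero.
\end{Le}

\pf 1) Let $N=\|AU\|_{a,b'}+\|U\|_{a,b}$. For $\varphi\in\HH_{-b}$, formula (\ref{green}) with $V=\Pi(\eta\varphi)$ gives
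\[
\int_K\eta p\,\Delta\varphi\,dx=\ell(\varphi):=s\la AU,\Pi(\eta\varphi)\ra-s\la E(\eta\varphi),U\ra-\int_Kp\,[\Delta,\eta]\varphi\,dx.
\]
The functional $\ell$ depends only on the values of $\varphi$ in $r>1$. By Lemma \ref{quasi}, $|\ell(\varphi)|$ is bounded by $cN$ times the $\HH_{-b'}$-norm of $\varphi$ over this set. We insert (\ref{neu}) and put $h=\sum(2\kappa+1)^{-1}\ell(r^{-1-\kappa}\phi_j)\,r^\kappa\phi_j$. Then
\[
\Big|\int_K(\eta p-h)\,\psi\,dx\Big|=|\ell(\varphi^*)|\le cN\|\psi\|_{V_{1-b'}^0}.
\]
Hence $\|\eta p-h\|_{V_{b'-1}^0}\le cN$. Since $\eta h\in\HH_b$ and $\Delta(\eta h)$ has compact support, Lemma \ref{quasi} gives $\Pi(\eta h)\in\X_{a,b}$ and $A\Pi(\eta h)\in\Y_{a,b'}$. Now Lemma \ref{cac} applies to $W=U-\Pi(\eta h)$.

2) The function $s(1-\eta)u$ has bounded support and belongs to $V_{a-1}^0\subset V_{a-2}^{-1}$. Thus Lemma \ref{stat} applies to $(1-\eta)U$. The same observation shows that $A((1-\eta)Q)\in\Y_{a',b}$.

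The last assertion follows from the degrees of $h$ and $Q$. \epf

\subsection{Normal solvability}

\begin{Th}\label{fred}
Let $a,b$ be regular. Then $A_{a,b}$ has a finite-dimensional kernel, and its range is the annihilator of $\ker A_{-a,-b}$. The operator is surjective if $a>-\sigma_1-\hf$, $b<\hf$, and injective if $a<\sigma_1+\hf$, $b>-\hf$.
\end{Th}

\pf For small $\delta>0$, Lemma \ref{step} gives $\|U\|_{a,b}\le c(\|AU\|_{a,b}+\|U\|_{a+\delta,b-\delta})$. In the representation (\ref{dy}) of the last norm, the terms with large $|k|$ can be absorbed by the left-hand side. For the remaining terms, Lemma \ref{var} yields
\[
\|\zeta_kU\|_{0,0}\le c\,\big(\|\zeta_kAU\|_{0,0}+\|[A,\zeta_k]U\|_{0,0}\big),
\]
and $[A,\zeta_k]$ is compact by Rellich's theorem. Hence the kernel is finite-dimensional and the range is closed. By (\ref{green}), the transpose of $A_{a,b}$ is $A_{-a,-b}$, which gives the description of the range.

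If $F$ has compact support, then by repeated use of Lemma \ref{step} the solution in $\X_{0,0}$ lies in $\X_{a,b}$ for all $a>-\sigma_1-\hf$, $b<\hf$. For these indices the range is therefore dense. Injectivity follows by transposition. \epf

In particular, $A_{a,b}$ is invertible for $|a|<\sigma_1+\hf$, $|b|<\hf$. The inverses agree on data with compact support, and we denote all of them by $\RR=\RR(s)$.

\section{Asymptotics for the parameter-depending problem}

\subsection{Self-similar solutions}

For $\rho>0$, we define the dilations of solutions and data by
\[
D_\rho U=\big(\rho^{1/2}u(\rho x),\rho^{3/2}p(\rho x)\big),\qquad D_\rho F=\big(\rho^{5/2}f(\rho x),\rho^{3/2}g(\rho x)\big).
\]
Then $A(\rho^2s)D_\rho=D_\rho A(s)$ and $\la D_\rho F,D_\rho U\ra=\la F,U\ra$. A holomorphic function $V$ on $\Sigma$ with values in some $\X_{a,b}$ or $\Y_{a,b}$ is called {\em self-similar} if $V(\rho^2s)=D_\rho V(s)$. A holomorphic operator function $B$ is called {\em covariant} if $B(\rho^2s)D_\rho=D_\rho B(s)$. For example, $\RR$ is covariant.

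The pairing of two self-similar functions is holomorphic and constant on rays, hence {\em independent of $s$}. We also use the fact that a holomorphic function which is locally bounded in a smaller Hilbert space is holomorphic with values in that space.

If a function extends holomorphically in $r$ to the half-plane $\re r>0$, then $D_{\sqrt s}$ can be applied to it. In particular, $D_{\sqrt s}$ is an automorphism of the space of power solutions with a given exponent. By {\em test data} we mean finite linear combinations of the data
\[
D_{\sqrt s}\big(\exp(-n(\log r-\tau)^2)\,e(\omega)\big),\qquad n\in\mathbb N,\ \tau\in\mathbb R,\ e\in C^\infty(S^2)^4.
\]
They are self-similar and decay, with all derivatives, faster than any power of $r$ at $0$ and $\infty$. Normalized Gaussians form an approximate identity. Hence the test data at $s=1$ separate the elements of every $\X_{a,b}$.

Let $Q_m$ be a power solution with the exponent $-1-\lambda_m$, chosen such that the $Q_m$ are linearly independent.

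\begin{Le}\label{dual}
There exist self-similar solutions $\Psi_j$, $Z_m$ of the homogeneous problem {\em(\ref{par})} and test data $\Theta_j$, $\Xi_m$ such that $\la\Theta_i,\Psi_j\ra=\delta_{i,j}$, $\la\Xi_l,Z_m\ra=\delta_{l,m}$, and
\begin{align}
&\Psi_j-s^{3/4+\mu_j/2}\,\Pi(\eta r^{\mu_j}\phi_j)\in\X_{0,-\mu_j-1/2+\delta},\label{psi}\\
&Z_m-(1-\eta)D_{\sqrt s}Q_m\in\X_{\sigma_m+1/2-\delta,0},\label{zm}
\end{align}
with $\delta>0$ depending on $j$ or $m$. For regular $a>-\sigma_1-\hf$ and $b<\hf$, the following holds.

{\em 1)} If $a<\sigma_1+\hf$, then the $\Psi_j$ with $\mu_j+\hf<-b$ form a basis of $\ker A_{a,b}$.

{\em 2)} The $Z_m$ with $\sigma_m+\hf<a$ form a basis of $\ker A_{a,0}$, and
\begin{equation}\label{aug}
\|V\|_{a,0}\le c\,\Big(\|AV\|_{a,0}+\sum_{\sigma_m+1/2<a}|\la\Xi_m,V\ra|\Big)\quad\mbox{for }V\in\X_{a,0}.
\end{equation}
\end{Le}

\pf By Lemma \ref{step}, the kernel of $A_{a,b}$ changes only when an index passes a nonregular value. Thus we may take $a=0$ in 1) and use induction over the distinct values $\mu$ of the $\mu_j$. Let $b_\pm=-\mu-\hf\pm\delta$ with small $\delta$. Suppose that biorthogonal $\Psi_i,\Theta_i$ have been constructed for $\mu_i<\mu$ and that these $\Psi_i$ form a basis of $\ker A_{0,b_+}$. For $\mu=0$, this holds since the kernel is trivial. By Theorem \ref{fred}, the map
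\[
V\mapsto\big(AV,\ (\la\Theta_i,V\ra)_{\mu_i<\mu}\big)
\]
is an isomorphism from $\X_{0,b_+}$ onto the product of $\Y_{0,b_+}$ and a finite-dimensional space, for every $s\in\Sigma$. Its inverse is holomorphic.

If $\mu_j=\mu$, then $A\Pi(\eta r^\mu\phi_j)\in\Y_{0,b_+}$. Hence there is a unique $\Psi_j$ satisfying (\ref{psi}), $A\Psi_j=0$ and $\la\Theta_i,\Psi_j\ra=0$ for $\mu_i<\mu$, and it is holomorphic in $s$. By Lemma \ref{step}, the old and new $\Psi_j$ form a basis of $\ker A_{0,b_-}$. An element of this kernel is determined by the term of degree $\mu$ in its pressure and by its pairings with the old $\Theta_i$. These are the same for $D_\rho\Psi_j(s)$ and $\Psi_j(\rho^2s)$. Thus $\Psi_j$ is self-similar.

By the separation property, there are test data $\Theta_j$ such that $\la\Theta_j,\Psi_i\ra=\delta_{i,j}$ for $\mu_i\le\mu$ at $s=1$. This equality then holds for all $s$, and the induction is complete.

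The construction of $Z_m,\Xi_m$ is the same. One passes from $\X_{\sigma_m+1/2-\delta,0}$ to $\X_{\sigma_m+1/2+\delta,0}$, uses the second part of Lemma \ref{step}, and prescribes the leading term $D_{\sqrt s}Q_m$. The corresponding isomorphism gives (\ref{aug}). \epf

We fix these functions once and for all. Note that $\Psi_1=(0,s^{3/4}\phi_1)$, where $\phi_1$ is constant. With the holomorphic cut-off function $\hat\eta(z)=\pi^{-1/2}\int_{-\infty}^{\log z}e^{-\tau^2}d\tau$, we define the self-similar functions
\[
\Phi_j=\hat\eta(r\sqrt s)\,\RR\Theta_j,\qquad\Lambda_m=\RR\Xi_m.
\]
Here $\hat\eta(r\sqrt s)$ tends to $0$ as $r\to0$ and to $1$ as $r\to\infty$, faster than any power of $r$. Let $J(b)$ be the number of indices $j$ with $\mu_j+\hf<b$.

\begin{Le}\label{far}
If $|a|<\sigma_1+\hf$ and $b>-\hf$ is regular, then
\begin{equation}\label{ff}
\Big\|\RR F-\sum_{j\le J(b)}\la F,\Psi_j\ra\Phi_j\Big\|_{a,b}\le c\,\|F\|_{a,b}.
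\end{equation}
Furthermore, $A\Phi_j\in Y_\gamma$ for all $\gamma$, and
\begin{equation}\label{phi}
\Phi_j+\frac{s^{1/4-\mu_j/2}}{2\mu_j+1}\,\Pi(\eta r^{-1-\mu_j}\phi_j)\in\X_{a',\mu_j+1/2+\delta}
\end{equation}
for all real $a'$ and some $\delta>0$.
\end{Le}

\pf The element $F-\sum_{j\le J(b)}\la F,\Psi_j\ra\Theta_j$ annihilates $\ker A_{-a,-b}$. Hence it lies in the closed range of the injective operator $A_{a,b}$. This proves (\ref{ff}), since $\Phi_j-\RR\Theta_j\in\X_{a,b}$. The inclusion $A\Phi_j\in Y_\gamma$ follows from the formula for the commutator and the decay of the derivatives of $\hat\eta$.

Let $\mu=\mu_j$, $\varphi=\eta r^{-1-\mu}\phi_j$ and $F=A\Pi\varphi$. By (\ref{green}), $\la F,\Psi_i\ra=0$ if $\mu_i<\mu$. Let $\mu_i=\mu$ and $\psi=\eta r^\mu\phi_i$. Applying (\ref{green}) to $\Pi\varphi$ and the difference in (\ref{psi}), we get
\[
\la F,\Psi_i\ra=s^{3/4+\mu/2}\big(\la A\Pi\varphi,\Pi\psi\ra-\la A\Pi\psi,\Pi\varphi\ra\big).
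\]
The equality $\la E\varphi,\Pi\psi\ra=\la E\psi,\Pi\varphi\ra$ holds for functions with compact support. By Lemma \ref{quasi}, it extends to $\HH_b\times\HH_{b'}$ if $b+b'\ge-\varepsilon$, and so to our $\varphi,\psi$. Therefore,
\[
\la F,\Psi_i\ra=s^{\mu/2-1/4}\int_K(\psi\Delta\varphi-\varphi\Delta\psi)\,dx=-(2\mu+1)\,s^{\mu/2-1/4}\,\delta_{i,j}.
\]
Now (\ref{ff}) with $b=\mu+\hf+\delta$ gives (\ref{phi}) for $a'=0$. The factors $\eta$ and $\hat\eta$ allow any $a'$. \epf

\subsection{The expansion and its coefficients}

Let $a\ge-\hf$, let $b>\hf$ be regular, and suppose that $V\in\X_{a,0}$, $AV\in\Y_{a,b}$. We set $c_j(V)=\la A(\eta V),\Psi_j\ra$. Since $\eta V=\RR A(\eta V)$, the estimate (\ref{ff}) with the first index $-\hf$ implies
\begin{equation}\label{cj}
\sum_{j\le J(b)}|c_j(V)|+\Big\|V-\sum_{j\le J(b)}c_j(V)\,\Phi_j\Big\|_{a,b}\le c\,\big(\|AV\|_{a,b}+\|V\|_{a,0}\big).
\end{equation}
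By (\ref{phi}), the pressure of a nontrivial linear combination of $\Phi_1,\dots,\Phi_{J(b)}$ does not belong to $V_{b-1}^0$ at infinity. Hence the $c_j(V)$ are the only coefficients for which the left-hand side of (\ref{cj}) is finite. For self-similar $V$, they are therefore constant on rays, and so independent of $s$. In particular, the numbers
\[
c_{j,m}=c_j(Z_m)
\]
are constants. For $\gamma>\hf$, let $J=J(\gamma)$, let $M$ be the number of indices $m$ with $\sigma_m+\frac32<\gamma$, and let
\[
Z_m^\gamma=Z_m-\sum_{j\le J}c_{j,m}\Phi_j.
\]
By (\ref{cj}), $Z_m^\gamma\in\X_{a,b}$ for $a>\sigma_m+\hf$, $b<\mu_{J+1}+\hf$. Under the condition (\ref{reg}), we thus have $Z_m^\gamma\in X_\gamma$ for $m\le M$.

\begin{Th}\label{res}
Let $\hf-\sigma_1<\beta<\hf<\gamma$ and $\gamma\ne\mu_j+\hf$ for all $j$.

{\em 1)} The formula $B_0F=\RR F-\sum_{j\le J}\la F,\Psi_j\ra\Phi_j$ defines a covariant operator function $Y_\beta\cap Y_\gamma\to X_\gamma$.

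{\em 2)} If {\em(\ref{reg})} holds, then there is a covariant $B:Y_\gamma\to X_\gamma$ such that
\begin{equation}\label{exp}
\RR F=\sum_{j\le J}\la F,\Psi_j\ra\Phi_j+\sum_{m\le M}\la F,\Lambda_m\ra Z_m^\gamma+BF\quad\mbox{for }F\in Y_\beta\cap Y_\gamma.
\end{equation}

In the smooth case, $X_\gamma$ can be replaced by $X_\gamma^2$ in both assertions.
\end{Th}

\pf The first assertion follows from (\ref{emb}) and (\ref{ff}) with $a=\beta-1$, $b=\gamma$. For the second one, we put
\[
V=\RR F-\sum_{m\le M}\la F,\Lambda_m\ra Z_m\in\X_{\gamma-1,0}.
\]
Then $AV=F$. By (\ref{green}), $\la F,\Lambda_m\ra=\la\Xi_m,\RR F\ra$, so that $\la\Xi_m,V\ra=0$ for $m\le M$. Hence (\ref{aug}) yields $\|V\|_{\gamma-1,0}\le c\|F\|_{Y_\gamma}$. We define $BF=V-\sum_{j\le J}c_j(V)\Phi_j$. By (\ref{cj}),
\begin{equation}\label{bnd}
\sum_{j\le J}|c_j(V)|+\|BF\|_{\gamma-1,\gamma}\le c\,\|F\|_{Y_\gamma}.
\end{equation}
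The uniqueness of the coefficients and (\ref{ff}) give $c_j(\RR F)=\la F,\Psi_j\ra$. Therefore,
\begin{equation}\label{exp2}
\RR F=\sum_{m\le M}\la F,\Lambda_m\ra Z_m+\sum_{j\le J}c_j(V)\Phi_j+BF,\quad c_j(V)=\Big\la F,\Psi_j-\sum_{m\le M}c_{j,m}\Lambda_m\Big\ra.
\end{equation}
This is (\ref{exp}). By (\ref{bnd}) and density, $B$ extends to $Y_\gamma$. It is covariant because all other terms in (\ref{exp}) are.

Finally, $ABF=F-\sum c_j(V)A\Phi_j$ is bounded in $Y_\gamma$ by $c\|F\|_{Y_\gamma}$. Hence $A(0)BF$ has the same bound in $V_\gamma^0\times V_\gamma^1$. In the smooth case, we sum the scaled local $H^2\times H^1$ estimates for the stationary Stokes system (see \cite{adn}, \cite[Chapter IV]{ga}) over the sets $K_{2^k}$ and obtain the bound in $X_\gamma^2$. The same argument applies to $B_0$. \epf

\subsection{Explicit terms for infinitely smooth cones}

Let $\partial\Omega\in C^\infty$. We use \cite[Lemma 2.3]{kr18} and its proof for $s=1$. For each $N$, it provides a pair $U_{j,N}$ whose velocity vanishes on $\partial K\setminus\{0\}$. This pair is the sum of $(0,r^{-1-\mu_j}\phi_j)$ and finitely many terms
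\[
r^{-1-\mu_j-n}(\log r)^k\,e(\omega),\qquad r^{-1-\mu_j-n}(\log r)^k\,\nu^l\exp(-\nu)\,e(\omega),\qquad n\ge1.
\]
Moreover, $A(1)U_{j,N}$ is a finite sum of terms of the second type, in each of which $n\ge N+2$ or $e$ vanishes near $\partial\Omega$. We take $N>\gamma$ and set $\Phi_j^\sharp=D_{\sqrt s}(\hat\eta\,U_{j,N})$.

\begin{Le}\label{expl}
If $\partial\Omega\in C^\infty$, then Theorem {\em\ref{res}} remains true when each $\Phi_j$ is replaced, also in $Z_m^\gamma$, by a suitable linear combination of $\Phi_j^\sharp,\dots,\Phi_J^\sharp$ with constant coefficients.
\end{Le}

\pf The function $\Phi_j^\sharp$ is self-similar with values in $\X_{\gamma-1,0}$. By analytic continuation from $s>0$, we have $A(s)\Phi_j^\sharp=D_{\sqrt s}A(1)(\hat\eta U_{j,N})$, and this belongs to $Y_\gamma$. By (\ref{cj}) and local regularity, $\Phi_j^\sharp-\sum_{i\le J}c_i(\Phi_j^\sharp)\Phi_i$ is self-similar with values in $X_\gamma^2$. By (\ref{phi}), the constant matrix $(c_i(\Phi_j^\sharp))$ is triangular with the diagonal elements $-2\mu_j-1$. We invert it and substitute into (\ref{exp2}) and into the definition of $B_0$. In view of (\ref{bnd}), the operators $B$ and $B_0$ keep their properties. \epf

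\subsection{Point estimates}

In this subsection, we consider the smooth case. The next proof compares the pressure with solutions of the Neumann problem on all scales. Such iterations are familiar from homogenization \cite{al}. For related pressure estimates, see \cite[Lemma 2.5]{kr16} and \cite{gs}.

\begin{Le}\label{loc}
Let $R\ge1$, let $U\in H^1(K_R)\times L_2(K_R)$ satisfy $AU=(f,g)$ in $K_R$ and $u=0$ on $\partial K\cap\partial K_R$, and let $L=\|f\|_{C^1(K_R)}+\|g\|_{C^2(K_R)}$. Then for $x\in K$, $|x|=R$,
\[
\sum_{|\alpha|\le2}|\partial^\alpha u(x)|+|\nabla p(x)|+R^{-1}|p(x)|\le cN,
\]
where $N=R^{-3/2}\|u\|_{H^1(K_R)}+R^{-5/2}\|p\|_{L_2(K_R)}+RL$.
\end{Le}

\pf For bounded $R$, this is the local Schauder estimate \cite{adn}. Let $\mathcal B_\rho$ be the ball with center $x$ and radius $\rho$. We take $\rho_0=\epsilon_0R$ with a fixed $\epsilon_0$ so small that $\partial K\cap\mathcal B_{8\rho_0}$ is empty or a graph with small slope, and we may assume that $\rho_0\ge1$. We write
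\[
[w]_\rho=\rho^{-3/2}\|w\|_{L_2(K\cap\mathcal B_\rho)},\qquad m(\rho)=[u]_\rho+[\nabla u]_\rho.
\]
Let $1\le\rho\le\rho_0$. Testing the system with $\bar u$ times the square of a cut-off function, we get, for every constant $p_0$,
\begin{equation}\label{l1}
m(\rho/8)\le c\,\big(\rho^{-1}[u]_{\rho/4}+\rho^{-1}[p-p_0]_{\rho/4}+\rho L\big).
\end{equation}
On a cell of unit size, the $L_2$-norm of $p$ minus its mean value is bounded by the $H^{-1}$-norm of $\nabla p=f-su+\Delta u$. Hence the local $H^2$ estimate and the trace theorem on such cells give
\begin{equation}\label{l2}
\|\nabla\times u\|_{L_2(\partial K\cap\mathcal B_{2\rho})}\le c\,\rho^{3/2}\big(m(4\rho)+L\big).
\end{equation}

Let $\zeta\in C_0^\infty(\mathcal B_{2\rho})$, $0\le\zeta\le1$, $\zeta=1$ on $\mathcal B_\rho$. We define $z\in V_0^1$ by
\[
\int_K\nabla z\cdot\nabla\varphi\,dx=\int_K\Big(\big(\zeta f-\zeta\nabla g-\nabla\times(\zeta\,\nabla\times u)\big)\cdot\nabla\varphi-s\zeta g\varphi\Big)dx,\quad\varphi\in V_0^1.
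\]
Since $\Delta u=-\nabla g-\nabla\times\nabla\times u$, the function $h=p-z$ is harmonic in $K\cap\mathcal B_\rho$ and satisfies the homogeneous Neumann condition on $\partial K\cap\mathcal B_\rho$.

To estimate $z$, let $\psi$ be supported in $\mathcal B_\rho$, $\|\psi\|_{L_2}=1$, and let $\varphi\in V_0^1$ solve the Neumann problem $-\Delta\varphi=\psi$. Sobolev's inequality gives $\|\nabla\varphi\|_{L_2}+\|\varphi\|_{L_6}\le c\rho$. The local $H^2$ estimate then yields $\|\nabla\varphi\|_{L_2(\partial K\cap\mathcal B_{2\rho})}\le c\rho^{1/2}$. We insert this $\varphi$ and use (\ref{l2}) together with the identity $\int_K(\nabla\times w)\cdot\nabla\varphi\,dx=\int_{\partial K}(n\times w)\cdot\nabla\varphi\,dS$. The result is
\begin{equation}\label{l3}
\rho^{-1}[p-h]_\rho\le c\,\big(\rho^{-1/2}m(4\rho)+\rho L\big).
\end{equation}

Let $\rho_k=2^{-k}\rho_0\ge1$, let $h_k$ be the corresponding functions $h$, and put
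\[
m_k=m(4\rho_k),\qquad N_{-1}=N,\qquad N_k=N_{k-1}+\rho_k^{-1/2}m_k+\rho_kL.
\]
A local solution $h$ of the homogeneous Neumann problem satisfies $|h|+\rho|\nabla h|\le c[h]_\rho$ in $K\cap\mathcal B_{\rho/2}$. We apply this to $h_0$ and to the differences $h_i-h_{i-1}$, $i\le k$. By (\ref{l3}), we get $R^{-1}|h_k|+|\nabla h_k|\le cN_k$ in $K\cap\mathcal B_{\rho_k/2}$, and therefore
\[
[p-h_k(x)]_{\rho_k/4}\le c\rho_kN_k.
\]
Now (\ref{l1}) implies $m_{k+5}\le cN_k$. Since $m_0,\dots,m_4\le cN$, it follows that $m_k\le cN_{k-1}$ and
\[
N_k\le(1+c\rho_k^{-1/2})N_{k-1}+\rho_kL.
\]
We have $\sum\rho_k^{-1/2}\le c$ and $\sum\rho_kL\le cN$. Hence $N_k\le cN$ for all $k$. For the last $k$, we conclude that $|h_k(x)|\le cRN$ and that $(u,p-h_k(x))$ is bounded by $cN$ in $H^1\times L_2$ over $K\cap\mathcal B_{1/4}$. The local Schauder estimate completes the proof. \epf

Let $k\in\{1,2,3,4\}$ be the number of a component, where $k=4$ is the pressure. For a multi-index $\alpha$, we put $n=|\alpha|+\delta_{k,4}$. Let $d(\sigma)$ be the highest power of $\log r$ in the power solutions with $\re\lambda=\sigma$, and let $d(\sigma)=0$ if there are none. We define
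\[
w_{\sigma,\kappa}^{k,\alpha}(\xi)=\begin{cases}\xi^{\sigma-n}(1-\log\xi)^{d(\sigma)}&\mbox{if }\xi\le1,\\ \xi^\kappa&\mbox{if }\xi>1,\ k=4,\ \alpha=0,\\ \xi^{\kappa-1}&\mbox{otherwise.}\end{cases}
\]
A self-similar function $V$ is {\em of type} $(\sigma,\kappa)$ if
\[
|\partial_x^\alpha V_k(x,s)|\le c\,|s|^{(2n+1)/4}\,w_{\sigma,\kappa}^{k,\alpha}(|s|^{1/2}r)\quad\mbox{for }n\le2,\ |\arg s|\le3\pi/4.
\]

\begin{Le}\label{type}
The functions $\Psi_j$, $\Lambda_m$ and $Z_m^\gamma$ are of the types $(\sigma_1,\mu_j)$, $(\sigma_m,-1)$ and $(-1-\sigma_m,-1-\mu_{J+1})$, respectively. The function $\Phi_j$ is of type $(\sigma,-1-\mu_j)$ for every $\sigma$.
\end{Le}

\pf By self-similarity, we may take $|s|=1$. We first replace $\Phi_j$, also in $Z_m^\gamma$, by $\RR\Theta_j$, for which we claim the type $(\sigma_1,-1-\mu_j)$. For each of the resulting functions $V$, the right-hand side $AV$ is zero or consists of test data.

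If $(\sigma,\kappa)$ is the claimed type, then $V\in\X_{a,b}$ for all $a>-\sigma-\hf$, $b<-\kappa-\hf$. For $\Lambda_m$, this follows from Theorem \ref{fred}, because $\Xi_m$ annihilates $\ker A_{-a,0}$. For the other functions, it follows from Lemmas \ref{dual}, \ref{far} and (\ref{cj}). Thus Lemma \ref{step} gives
\[
V=\Pi(\eta h)+(1-\eta)Q+W,\qquad W\in\X_{-\sigma-1/2-\delta,\,-\kappa-1/2+\delta},
\]
where $h$ has degree $\kappa$ and the exponents in $Q$ have real part $\sigma$. Consequently, $V=(v,\varpi)$ satisfies
\begin{align*}
\|v\|_{H^1(K_R)}+R^{-1}\|\varpi\|_{L_2(K_R)}&\le cR^{\kappa+1/2}&&\mbox{for }R\ge1,\\
\|v\|_{V_0^1(K_R)}+\|\varpi\|_{L_2(K_R)}&\le cR^{\sigma+1/2}(1-\log R)^{d(\sigma)}&&\mbox{for }R\le1.
\end{align*}
We apply Lemma \ref{loc} for $R\ge1$ and the scaled Schauder estimate for $R\le1$. Restoring the factor $\hat\eta$ gives the assertions for $\Phi_j$ and $Z_m^\gamma$. \epf

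\section{The time-dependent problem}

\subsection{Solvability}

We fix $q\in(1,\infty)$. Functions of $t$ are extended by zero to $t<0$, and $\partial_t$ is the distributional derivative on $\mathbb R$. Thus the initial conditions are included in the definition of the spaces $\XX_\gamma$ and $\YY_\gamma$ with the norms
\begin{align*}
\|U\|_{\XX_\gamma}&=\|\partial_tu\|_{L_q(\mathbb R,V_\gamma^0)}+\|u\|_{L_q(\mathbb R,\mathring V_{\gamma-1}^1)}+\|p\|_{L_q(\mathbb R,V_{\gamma-1}^0)},\\
\|F\|_{\YY_\gamma}&=\|f\|_{L_q(\mathbb R,V_\gamma^0)}+\|g\|_{L_q(\mathbb R,V_\gamma^1)}+\|\partial_tg\|_{L_q(\mathbb R,(V_{-\gamma}^1)^*)}.
\end{align*}
Furthermore, $\XX_\gamma^2=\XX_\gamma\cap L_q(\mathbb R,V_\gamma^2\times V_\gamma^1)$. For $q=2$, the norms of $\XX_\gamma^2$ and $\YY_\gamma$ are equivalent to those in \cite[Theorem 3.4]{kr18}. We write $\XX_\gamma(0,t_0)$ if the integration is restricted to $0<t<t_0$. The Laplace transform is marked by a tilde. For $\re s>0$, we have
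\begin{equation}\label{lap}
|s|\,\|\tilde u(s)\|_{V_\gamma^0}+\|\tilde u(s)\|_{V_{\gamma-1}^1}+\|\tilde p(s)\|_{V_{\gamma-1}^0}\le c\,(\re s)^{1/q-1}\|U\|_{\XX_\gamma}.
\end{equation}

\begin{Le}\label{mult}
Let $\beta\le\gamma$, and let $B:Y_\beta\cap Y_\gamma\to X_\gamma$ be covariant. If $F\in\YY_\beta\cap\YY_\gamma$, then $B\tilde F$ is the Laplace transform of a function $W$ satisfying
\[
\|W\|_{\XX_\gamma(0,t_0)}\le c\,\big(\|F\|_{\YY_\gamma}+t_0^{(\gamma-\beta)/2}\|F\|_{\YY_\beta}\big),
\]
where $c$ is independent of $t_0>0$. In particular, $\|W\|_{\XX_\gamma}\le c\|F\|_{\YY_\gamma}$ if $\beta=\gamma$. The same holds with $X_\gamma^2$ and $\XX_\gamma^2$.
\end{Le}

\pf Let $\kappa=(\gamma-\beta)/2$ and $\mathcal G_\gamma=V_\gamma^0\times V_\gamma^1\times(V_{-\gamma}^1)^*$. We introduce the operators
\begin{align*}
I(s)F&=\big((f,g,sg),\,s^{-\kappa}(f,g,sg)\big)\in\mathcal G_\gamma\times\mathcal G_\beta,\\
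I_1(s)U&=(su,u,p)\in V_\gamma^0\times V_{\gamma-1}^1\times V_{\gamma-1}^0.
\end{align*}
In the case of $X_\gamma^2$, the last two factors are $V_\gamma^2\times V_\gamma^1$. The operator $\mathcal M=I_1B(I^*I)^{-1}I^*$ depends smoothly on $s\in\Sigma$. It satisfies $\mathcal MI=I_1B$ and vanishes on the orthogonal complement of the range of $I$.

There are unitary operators $O_\rho,O'_\rho$, independent of $s$, such that $I(\rho^2s)D_\rho=\rho^{1-\gamma}O_\rho I(s)$ and $I_1(\rho^2s)D_\rho=\rho^{1-\gamma}O'_\rho I_1(s)$. Hence $\mathcal M(\rho^2s)=O'_\rho\mathcal M(s)O_\rho^{-1}$, and
\[
\|\mathcal M(s)\|+|s|\,\|\partial\mathcal M(s)/\partial\operatorname{Im}s\|\le c\quad\mbox{for }\re s>0.
\]
By Mikhlin's theorem in Hilbert spaces \cite[Theorem 6.1.6]{bl}, $\mathcal M$ is an $L_q$ multiplier on the line $\re s=1/t_0$, uniformly in $t_0$. If $\kappa>0$, the factor $s^{-\kappa}$ corresponds on this line to convolution with $e^{-t/t_0}t^{\kappa-1}/\Gamma(\kappa)$, whose $L_1$-norm is $t_0^\kappa$.

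For $F\in C_0^\infty((0,\infty),Y_\beta\cap Y_\gamma)$, the inverse Laplace transform $W=(w,\varpi)$ of $B\tilde F$ exists and vanishes for $t<0$. We have shown that the $L_q$-norm of $e^{-t/t_0}(\partial_tw,w,\varpi)$ has the asserted bound. Such $F$ are dense, as one sees by cutting off in $r$ and in $t$, and then shifting and mollifying in $t$. The bound allows us to pass to the limit, also in the Laplace transforms. \epf

\begin{Th}\label{solv}
If $\hf-\sigma_1<\beta<\hf$ and $F\in\YY_\beta$, then {\em(\ref{st1}), (\ref{st2})} has a unique solution $U\in\XX_\beta$, and $\tilde U=\RR\tilde F$.
\end{Th}

\pf By Theorem \ref{fred} and (\ref{emb}), $\RR:Y_\beta\to X_\beta$ is covariant, and Lemma \ref{mult} gives a solution. Conversely, the Laplace transform of any solution in $\XX_\beta$ belongs to $\X_{\beta-1,\beta}$ by (\ref{emb}) and Lemma \ref{cac}. In this space, $A$ is injective. \epf

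In the smooth case with $q=2$, this is the solution considered in \cite{kr16,kr18}.

\subsection{Asymptotics at infinity}

Let $\mathcal K^{(j)}(x,y,t)$ and $\mathcal N^{(m)}(x,y,t)$ be the inverse Laplace transforms of the $4\times4$ matrices $\Phi_j(x,s)\otimes\Psi_j(y,s)$ and $Z_m^\gamma(x,s)\otimes\Lambda_m(y,s)$. We define
\begin{align*}
S^{(j)}(x,t)&=\int_0^t\int_K\mathcal K^{(j)}(x,y,t-\tau)\,F(y,\tau)\,dy\,d\tau,\\
T^{(m)}(x,t)&=\int_0^t\int_K\mathcal N^{(m)}(x,y,t-\tau)\,F(y,\tau)\,dy\,d\tau.
\end{align*}
The kernels may be singular at $t=0$, and the convolutions are understood in the sense of distributions. More precisely, $S^{(j)}$ and $T^{(m)}$ are the inverse Laplace transforms of $\la\tilde F,\Psi_j\ra\Phi_j$ and $\la\tilde F,\Lambda_m\ra Z_m^\gamma$. These functions are holomorphic for $\re s>0$ and, by self-similarity, polynomially bounded for $\re s\ge1$. The terms $S^{(j)}$ do not depend on $\gamma$, and $S^{(1)}=0$ if $\int_Kg\,dx=0$.

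\begin{Le}\label{ker}
In the smooth case, let $t>0$, $l\ge0$, $n=|\alpha|+\delta_{k,4}\le2$ and $n'=|\alpha'|+\delta_{k',4}\le2$. Then, for all $j,m$ and every $\sigma$,
\begin{align*}
|\partial_t^l\partial_x^\alpha\partial_y^{\alpha'}\mathcal K_{k,k'}^{(j)}|&\le c\,t^{-l-(3+n+n')/2}\,w_{\sigma,-1-\mu_j}^{k,\alpha}\Big(\frac{|x|}{\sqrt t}\Big)\,w_{\sigma_1,\mu_j}^{k',\alpha'}\Big(\frac{|y|}{\sqrt t}\Big),\\
|\partial_t^l\partial_x^\alpha\partial_y^{\alpha'}\mathcal N_{k,k'}^{(m)}|&\le c\,t^{-l-(3+n+n')/2}\,w_{-1-\sigma_m,-1-\mu_{J+1}}^{k,\alpha}\Big(\frac{|x|}{\sqrt t}\Big)\,w_{\sigma_m,-1}^{k',\alpha'}\Big(\frac{|y|}{\sqrt t}\Big).
\end{align*}
\end{Le}

\pf For $t>0$, the inversion integral can be taken over the arc $|s|=1/t$, $|\arg s|\le3\pi/4$, and the two rays $|s|>1/t$, $\arg s=\pm3\pi/4$. On this contour, $|e^{st}|\le c\,e^{-|s|t/2}$. Each of the weights satisfies $w(\tau\xi)\le\tau^Cw(\xi)$ for $\tau\ge1$. It remains to use Lemma \ref{type} and to substitute $\tau=(|s|t)^{1/2}$. \epf

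For $l=0$ and $\sigma>2$, the first estimate contains those of \cite[Lemma 3.1]{kr18}, with no condition on $\mu_j$. We can now state the main result.

\begin{Th}\label{main}
Suppose that $\partial\Omega$ is Lipschitz, $1<q<\infty$ and $\hf-\sigma_1<\beta<\hf<\gamma$. Let $U\in\XX_\beta$ be the solution of {\em(\ref{st1}), (\ref{st2})} with the data $F\in\YY_\beta\cap\YY_\gamma$.

{\em 1)} If $\gamma$ satisfies {\em(\ref{reg})}, then
\[
U=\sum_{\mu_j<\gamma-1/2}S^{(j)}+\sum_{\sigma_m<\gamma-3/2}T^{(m)}+W,\qquad\|W\|_{\XX_\gamma}\le c\,\|F\|_{\YY_\gamma}.
\]

{\em 2)} If $\gamma\ne\mu_j+\hf$ for all $j$, then for every $t_0>0$
\[
\Big\|U-\sum_{\mu_j<\gamma-1/2}S^{(j)}\Big\|_{\XX_\gamma(0,t_0)}\le c\,\big(\|F\|_{\YY_\gamma}+t_0^{(\gamma-\beta)/2}\|F\|_{\YY_\beta}\big).
\]

The constants are independent of $F$ and $t_0$. If $\partial\Omega\in C^{2,\vartheta}$, then both estimates hold with $\XX_\gamma^2$ in place of $\XX_\gamma$, and the kernels satisfy the estimates of Lemma {\em\ref{ker}}. If $\partial\Omega\in C^\infty$, then {\em 1)} and {\em 2)} also hold with the explicit functions of Lemma {\em\ref{expl}} in place of the $\Phi_j$.
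\end{Th}

\pf By Theorems \ref{solv} and \ref{res}, the Laplace transforms of the two remainders are $B\tilde F$ and $B_0\tilde F$. We apply Lemma \ref{mult} to $B$ with the pair of exponents $(\gamma,\gamma)$, and to $B_0$ with the pair $(\beta,\gamma)$. \epf

\subsection{Sharpness}

Let $\beta,\gamma,q$ be as in Theorem \ref{main}. A {\em decomposition with $N$ terms} is a family of linear maps $G(s):Y_\beta\cap Y_\gamma\to L_{2,\rm loc}(K)^4$, $\re s>0$, of rank at most $N$, with the following property. For all $F\in\YY_\beta\cap\YY_\gamma$, the solution satisfies
\[
\tilde U=G\tilde F+\tilde W,\qquad\|W\|_{\XX_\gamma}\le c\,\|F\|_{\YY_\gamma}.
\]
No assumption is made on the form of the terms. Both \cite[Theorem 3.4]{kr18} and the first part of Theorem \ref{main} provide decompositions of this kind.

\begin{Th}\label{sharp}
{\em 1)} A decomposition with finitely many terms exists if and only if $\gamma$ satisfies {\em(\ref{reg})}.

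{\em 2)} Let {\em(\ref{reg})} hold. For every such decomposition, the range of $G(s)$ contains $Z_1(s),\dots,Z_M(s)$. The least possible number of terms is
\[
J+M-\operatorname{rank}\,(c_{j,m})_{j\le J,\,m\le M}.
\]

{\em 3)} Let {\em(\ref{reg})} hold and $\gamma>\sigma_1+\frac32$. Then there exist data $F=\psi(t)F_0(x)\in\YY_\beta\cap\YY_\gamma$ with $F_0\in C_0^\infty(K)^4$ such that $U-\sum_{j\le J}S^{(j)}\notin\XX_\gamma$. If $\sigma_1<1$, one can take $g=0$.
\end{Th}

\pf Suppose that a decomposition with $N$ terms exists. Taking $F=te^{-t}F_0$ and using (\ref{lap}), we get
\begin{equation}\label{fix}
\|\RR(s)F_0-G(s)F_0\|_{X_\gamma}\le c(s)\,\|F_0\|_{Y_\gamma}\quad\mbox{for }F_0\in Y_\beta\cap Y_\gamma.
\end{equation}

1) Only the necessity remains to be proved. Let $s=1$ and $0\ne\xi\in C_0^\infty(1,2)$. If $\gamma=\mu_j+\hf$, we put $V=\Phi_j$ and $U_n=\xi(n^{-1}\log r)V$. If $\gamma=\sigma_m+\frac32$, we take a linear combination $V$ of the $Z_l$ with $\lambda_l=\lambda_m$ whose leading term is a nonzero power solution without logarithms, and we put $U_n=\xi(-n^{-1}\log r)V$.

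By (\ref{phi}) and (\ref{zm}), the $X_\gamma$-norm of $V$ over $K_R$ lies between two positive constants for large $R$ in the first case and for small $R$ in the second. Hence $\|U_n\|_{X_\gamma}\ge c\sqrt n$ for large $n$. On the other hand, $AV\in Y_\gamma$, and (\ref{com}) shows that $\|AU_n\|_{Y_\gamma}$ is bounded. We choose $N+1$ of the $U_n$ with disjoint supports and $n\ge n_0$. There is a linear combination $U'$ of them, with largest coefficient of modulus 1, such that $GAU'=0$. Since $\RR AU'=U'$, the estimate (\ref{fix}) gives $\sqrt{n_0}\le c(N+1)$. This is false for large $n_0$.

2) Let $m\le M$ and $U_n=\eta(nr)Z_m$. Then $AU_n$ has compact support and $U_n=\RR AU_n$. Since $Z_m$ belongs to $X_\gamma$ near the vertex, (\ref{com}) implies $AU_n\to0$ in $Y_\gamma$. By (\ref{fix}), $GAU_n\to Z_m$ in $L_{2,\rm loc}$. The range $\mathcal E$ of $G(s)$ is finite-dimensional, and so $Z_m\in\mathcal E$.

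Let $k$ be the rank of $(c_{j,m})$. The linear combinations of the $Z_m$ which lie in $X_\gamma$ form a space of dimension $M-k$. By (\ref{fix}) with $F_0=\Theta_j$, we have $\Phi_j\in\mathcal E+X_\gamma$. Since $\Phi_1,\dots,\Phi_J$ are linearly independent modulo $X_\gamma$, it follows that $\dim\mathcal E\ge J+M-k$.

Conversely, the relations $\sum_jc_{j,m}\Phi_j=Z_m-Z_m^\gamma$ allow us to eliminate $k$ of the $\Phi_j$ from (\ref{exp2}). By (\ref{bnd}), the resulting terms $c_j(V)Z_m^\gamma$ can be included in $B$. Lemma \ref{mult} then gives a decomposition with $J+M-k$ terms.

3) By Lemma \ref{step}, $\Lambda_1(1)-(1-\eta)Q\in\X_{-\sigma_1-1/2-\delta,0}$, where $Q$ is a sum of power solutions with $\re\lambda=\sigma_1$. Here $Q\ne0$, since otherwise (\ref{green}) would give $\la\Xi_1,Z_1\ra=0$. We choose $F_0\in C_0^\infty(K)^4$ with $\la F_0,Q\ra\ne0$. If $\sigma_1<1$, then the velocity of $Q$ is not zero, and we can take $F_0=(f_0,0)$. As $\rho\to0$,
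\begin{equation}\label{low}
\la F_0,\Lambda_1(\rho^2)\ra=\rho^{\sigma_1+1/2}\big(P(\log\rho)+O(\rho^\delta)\big).
\end{equation}
Here $P(\tau)$ is a finite sum of terms $c\,\tau^le^{i\kappa\tau}$ with real $\kappa$, and $P(0)\ne0$. Such a function does not tend to zero as $\tau\to-\infty$.

Suppose that the assertion fails for this $F_0$. By Theorem \ref{main}, we then have $\sum_{m\le M}T^{(m)}\in\XX_\gamma$ for all $\psi\in W^{1,q}(0,\infty)$ with $\psi(0)=0$. By the closed graph theorem, the norm of this sum is at most $c\|\psi\|_{W^{1,q}}$. For $s=\rho^2\in(0,1)$, we take $\psi(t)=ste^{-st}$. Then $\|\psi\|_{W^{1,q}}\le cs^{-1/q}$ and $\tilde\psi(s)=1/(4s)$. Now (\ref{lap}) and self-similarity give
\[
\rho^{1-\gamma}\,\Big\|\sum_{m\le M}\la F_0,\Lambda_m(\rho^2)\ra\,Z_m^\gamma(1)\Big\|_{X_\gamma}\le c.
\]
The $Z_m^\gamma(1)$ are linearly independent by (\ref{zm}). Hence $|\la F_0,\Lambda_1(\rho^2)\ra|\le c\rho^{\gamma-1}$. This contradicts (\ref{low}), because $\gamma-1>\sigma_1+\hf$. \epf

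\end{document}
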